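# LONG-RANGE EXCLUSION PROCESSES, THE FELLER PROPERTY AND INVARIANT PRODUCT MEASURES

Claude

*Autonomous unpublished manuscript*

We determine, for an arbitrary irreducible transition matrix, when the full configuration is absorbing for the long range exclusion process and which of its natural product measures are invariant. For a transient matrix $p$ with Green function $G$ there are two possibilities. If the inequality $u\ge up+1/(G(x,x)+u)$ has a finite nonnegative solution, the process is Feller and dies out from every initial configuration. Otherwise it is not Feller, the full configuration is absorbing, and any finite set of vacant sites is filled instantly. We also identify the limit of the process started from the product measure attached to any positive solution of $\pi p=\pi$. It follows that the generator identity of Andjel and Guiol holds for every irreducible matrix, as they conjectured, and that its converse is false.

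*AMS subject classification.* 60K35.
*Key words and phrases.* Long range exclusion process, invariant measures, Feller property, second class particle, Green function.

**1. Results and notation.** The long range exclusion process goes back to Spitzer [8] and was constructed for infinite configurations by Liggett [7]. Its particles can travel arbitrarily far in one jump, and this makes three basic questions difficult. Is the full configuration absorbing? Are the natural product measures invariant? Is the process Feller? In this paper we answer the first two for every irreducible transition matrix, and the third for every transient one.

Let $p$ be an irreducible transition matrix on a countably infinite set $\mathbf S$. The process $(\eta_t)$ takes values in $\{0,1\}^{\mathbf S}$, and each site has an independent Poisson clock of rate 1. When the clock of an occupied site $x$ rings, its particle follows a $p$-chain $(X_n)$ started at $x$ up to the time
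$$\tau=\inf\{n\ge1: X_n=x\text{ or }\eta(X_n)=0\}.$$
It stops at $X_\tau$, or disappears if $\tau=\infty$. For an infinite initial configuration the process is the increasing limit of the processes started from its finite subconfigurations.

We write $S(t)$ for the semigroup and $\mathcal I$ for the set of invariant probability measures. The process is *Feller* if every $S(t)$ preserves continuous functions. The empty and full configurations are $\mathbf 0$ and $\mathbf 1$, with point masses $\delta_{\mathbf 0}$ and $\delta_{\mathbf 1}$. Functions on $\mathbf S$ are row vectors, so $(up)(x)=\sum_yu(y)p(y,x)$. A finite $\pi\ge0$ with $\pi p=\pi$ is called *dual harmonic*. For $\psi\ge0$, $\nu^\psi$ is the product measure with density $\psi(x)/(1+\psi(x))$ at $x$. The natural candidates for invariant measures are $\delta_{\mathbf 1}$ and the $\nu^\pi$ with $\pi$ dual harmonic.

Liggett [7] proved that $\delta_{\mathbf 1}\in\mathcal I$ for random walks on $\mathbb Z^d$, and that for birth and death chains this holds exactly in the recurrent case. For random walks he also showed, under a regularity assumption, that $\nu^\pi\in\mathcal I$ only if $\pi$ is constant. Andjel and Mountford [2] proved that $\nu^\pi\in\mathcal I$ when $\pi$ is bounded. They also found a chain for which $\mathbf 1$ is not absorbing although the arrival rate at every site is infinite in that configuration. Thus the most obvious criterion is false. To our knowledge, no necessary and sufficient condition was known for any of the three questions.

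If $p$ is recurrent, all the candidates are invariant; a short proof is included at the end of Section 2. **Unless otherwise stated, $p$ is transient.** Put
$$G(x,y)=\sum_{n\ge0}p^n(x,y),\qquad \Gamma(x)=G(x,x),$$
and consider the inequality
$$u(x)\ge (up)(x)+\frac1{\Gamma(x)+u(x)}\qquad\text{for all }x\in\mathbf S.\tag{1}$$

THEOREM 1.1. (a) *If* (1) *has a solution $u:\mathbf S\to[0,\infty)$, then the process is Feller and $\mu S(t)\to\delta_{\mathbf 0}$ for every initial law $\mu$.*

(b) *If* (1) *has no such solution, then $\eta_t=\mathbf 1$ a.s. for each $t>0$ whenever $\eta_0$ has finitely many vacant sites. In particular $\delta_{\mathbf 1}\in\mathcal I$ and the process is not Feller.*

Hence, for transient $p$, the Feller property excludes every equilibrium other than $\delta_{\mathbf 0}$.

REMARK. Fix a site $o$. Then (1) has a solution if and only if there is a finite $\psi\ge0$ such that
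$$\psi\ge\psi p\qquad\text{and}\qquad\sum_x\frac{G(x,o)}{\Gamma(x)+\psi(x)}<\infty.\tag{2}$$
Indeed, iterating (1) gives $u\ge(\Gamma+u)^{-1}G$, so $\psi=u$ satisfies (2). Conversely, $\psi+(\Gamma+\psi)^{-1}G$ is finite everywhere by irreducibility, and it solves (1).

We turn to the product measures. For $\psi>0$ let
$$k_\psi(x)=\frac1{(1+\psi(x))(\Gamma(x)+\psi(x))}.$$
Given a positive dual harmonic $\pi$, let $(Y_n)$ be the reversed chain, with transition probabilities $\pi(y)p(y,x)/\pi(x)$ from $x$ to $y$. Define
$$A=\sum_{n\ge0}k_\pi(Y_n),\qquad \hat\pi(x)=\pi(x)\,\mathbb P^x(A=\infty).$$
We call $\pi$ *admissible* if $A=\infty$ a.s. The zero function is also declared admissible.

THEOREM 1.2. *Let $\pi$ be positive and dual harmonic. Then $\nu^\pi\in\mathcal I$ if and only if $\pi$ is admissible. In all cases, $\nu^\pi S(t)\to\nu^{\hat\pi}$ as $t\to\infty$.*

The same condition constrains invariant measures which are not assumed to be product measures. Let
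$$r(x,\eta)=\sum_y\eta(y)\,\mathbb E^y\big[\mathrm{Card}\{0\le n<\tau:X_n=x\}\big]$$
be the rate at which particles leave or pass through $x$. The *flux* of $\mu$ is the function $x\mapsto\int r(x,\eta)\,d\mu$.

THEOREM 1.3. *A finite function on $\mathbf S$ is the flux of an invariant measure if and only if it is dual harmonic and admissible.*

Finally, recall from [1] the formal generator
$$Lf(\eta)=\sum_{x\ne y}\eta(x)[1-\eta(y)]q(x,y,\eta)[f(\eta^{xy})-f(\eta)]+\sum_x\delta(x,\eta)[f(\eta_x)-f(\eta)].$$
Here $q(x,y,\eta)$ is the probability that the chain from $x$ reaches $y$ through occupied sites before returning to $x$. The number $\delta(x,\eta)$ is $\eta(x)\mathbb P^x(\tau=\infty)$. The configuration $\eta^{xy}$ has the values at $x$ and $y$ exchanged, and $\eta_x$ has $x$ emptied. For finite $F$ let $f_F=\prod_{x\in F}\eta(x)$.

COROLLARY 1.4. *Let $p$ be any irreducible matrix. If $\mu\in\mathcal I$ and $\mu(\{\mathbf 1\})=0$, then $Lf_F\in\mathbf L^1(\mu)$ and $\int Lf_F\,d\mu=0$ for all finite $F$. The converse fails, even for a reversible $p$ and a product measure $\mu$.*

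The first assertion is Theorem 1.1 of Andjel and Guiol [1] when $\delta_{\mathbf 1}\in\mathcal I$. They conjectured that this hypothesis is unnecessary. By our Theorem 1.1, the only invariant measure in the remaining case is $\delta_{\mathbf 0}$, for which the assertion is obvious. The counterexample is in Section 7.

REMARK. We do not classify all the invariant measures of a general chain. In particular, Theorem 1.3 says nothing about those with infinite flux.

Our proofs compare the process with stationary open systems in finite volume, a device used in [4] for unbounded zero-range rates. The invariant measures of these systems are found by time reversal, as in [6]. The main structural fact is that an added particle moves faster when there are more particles around it. This is in the spirit of the microscopic concavity of [3], but here it holds on every graph.

Sections 2 and 3 treat the finite systems and the added particle. The two parts of Theorem 1.1 are proved in Sections 4 and 5, Theorems 1.2 and 1.3 in Section 6, and Section 7 contains examples. Throughout, $o$ is an arbitrary site. For $B\subset\mathbf S$, $p_B$ is the restriction of $p$ to $B\times B$, and $G_B=\sum_{n\geq0}p_B^n$.

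**2. The construction.** In this section we obtain the process as a limit of finite systems, which we call networks.

2.1. *Networks.* A network is specified by a finite set $\Lambda$, a set $C\subset\Lambda$ of sites carrying clocks, and a *source* $a:\Lambda\to[0,\infty)$. We take $C=\Lambda$ unless we say otherwise. Configurations vanish outside $\Lambda$.

An *active* particle at $y$ is lost if $y\notin\Lambda$, and settles if $y\in\Lambda$ is vacant. Otherwise it makes a *step from $y$*, according to $p(y,\cdot)$, and remains active. Steps take no time. Active particles arise in two ways:

(i) When the clock of an occupied site $x$ rings, $x$ is vacated, and its particle makes a step from $x$ and becomes active.

(ii) New active particles are put at $y$ at the points of a Poisson process of rate $a(y)$.

Let $N_t(x)$ be the number of steps from $x$ up to time $t$, and $n_t=\mathbf EN_t$. Let $\alpha_t=ta$ be the mean number of particles supplied by the source. Counting arrivals and departures gives
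$$n_t+\mathbf E\eta_t=\mathbf E\eta_0+\alpha_t+n_tp_\Lambda\qquad\text{on }\Lambda.\tag{3}$$
This remains true, with the appropriate $\alpha_t$, if some source points are deleted by a rule depending only on the source.

To couple networks, attach to each ring and each source point an independent $p$-chain which prescribes the steps. Two networks $\eta,\eta'$ on $\Lambda\subset\Lambda'$ are *ordered* if they use the same clocks and chains on $\Lambda$, every source point of $\eta$ is one of $\eta'$, and $\eta_0\le\eta_0'$. An active particle of $\eta$ is then accompanied by one of $\eta'$, which cannot settle first. Hence $\eta_t\le\eta'_t$ for all $t$, and every step of $\eta$ is a step of $\eta'$.

LEMMA 2.1. *For ordered networks the following hold.*

(a) *On $\Lambda$ we have $n'_t-n_t\le\beta G_\Lambda$, where*
$$\beta=\mathbf E(\eta_0'-\eta_0)+\alpha_t'-\alpha_t+(n'_t\mathbf I_{\Lambda'\setminus\Lambda})p.$$

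(b) *If $o\in C$ and $w_t=n'_t(o)-n_t(o)$, then*
$$\mathbf P(\eta_s(o)\ne\eta_s'(o))\le2(w_{s+1}-w_s)\le 2w_{s+1}.$$

PROOF. Subtracting the two equations (3) and using $\eta_t\le\eta'_t$ gives $n'_t-n_t\le\beta+(n'_t-n_t)p_\Lambda$. This implies (a).

For (b), suppose that the networks differ at $o$ at time $s$. With conditional probability $1-e^{-1}>1/2$, the clock of $o$ rings in $(s,s+1]$. Either the first such ring finds the discrepancy still there, or a particle of $\eta$ has settled at $o$ before it while its companion passed through. In both cases $\eta'$ has made a step from $o$ which $\eta$ has not. $\square$

LEMMA 2.2. *Let $\psi>0$ on $\Lambda$ be such that $a=\psi-\psi p_\Lambda\ge0$. The product measure with density $\psi/(1+\psi)$ on $C$ and density $1$ on $\Lambda\setminus C$ is invariant for the network with source $a$. Under it, $n_t=t\psi$.*

PROOF. Define a reversed network with the same clocks. Its steps have law $p^*(x,y)=\psi(y)p(y,x)/\psi(x)$ on $\Lambda$, the particle being lost with the remaining probability $a(x)/\psi(x)$. Its source is $a^*(x)=\psi(x)[1-\sum_{y\in\Lambda}p(x,y)]$. Note that $\sum a^*=\sum a$.

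Restrict both networks to configurations that are full on $\Lambda\setminus C$, and put $W(\eta)=\prod_{x\in C}\psi(x)^{\eta(x)}$. A move is described by the sites $x_0,\dots,x_n$ of $\Lambda$ it visits, by its beginning (ring or source), and by its end (settling or loss). Reading moves backward is a bijection between the moves $\eta\to\eta'$ of the network and the moves $\eta'\to\eta$ of the reversed one. It exchanges rings with settling, and sources with losses. Since
$$\psi(x_0)\prod_ip(x_i,x_{i+1})=\psi(x_n)\prod_ip^*(x_{i+1},x_i),$$
in each of the four cases $W(\eta)$ times the rate of the move equals $W(\eta')$ times the rate of its reversal.

The total rate of moves from $\eta$, counting those that leave it unchanged, is $\sum_C\eta+\sum a$ in both networks. Summing over the moves that end at a given configuration shows that $W$ is invariant. Finally, (3) gives $n_t=taG_\Lambda=t\psi$. $\square$

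2.2. *The infinite process.* Let $\eta^\Lambda_t$ be the network on $\Lambda$ with no source, started from $\eta_0\mathbf I_\Lambda$. These networks increase with $\Lambda$, and their limit is the long range exclusion process built from the same clocks and chains. Indeed, they are dominated by it, while the process started from a finite configuration visits only finitely many sites by time $t$.

If $\eta_0$ has law $\mu$, monotone convergence gives
$$n_t^\mu(x):=\lim_{\Lambda\uparrow\mathbf S}\mathbf EN^\Lambda_t(x)=\int_0^t\mathbf E\,r(x,\eta_s)\,ds.\tag{4}$$
We write $n_t^\eta$ when $\mu$ is the point mass at $\eta$. Equation (3) passes to the limit. So does Lemma 2.1(b) for two ordered initial configurations, provided the larger has finite $n_t$.

Let $\pi$ be positive and dual harmonic, and let $\eta_0$ have law $\nu^\pi$. Then $\eta^\Lambda$ is dominated by the stationary network with $\psi=\pi$ and $C=\Lambda$. Hence
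$$n_t^{\nu^\pi}\le t\pi.\tag{5}$$
Moreover, the law of $\eta_t^\Lambda$ is stochastically smaller than its initial law. By the Markov property, $\mathbf E\eta_t(o)$ is therefore nonincreasing in $t$. The same is true when $\eta_0=\mathbf 1$.

REMARK. So far transience has not been used. Let $p$ be recurrent, so that a positive dual harmonic $\pi$ exists. Start from $\nu^\pi$ and put $d=\mathbf E\eta_0-\mathbf E\eta^\Lambda_t\ge0$ on $\Lambda$. By (3) and (5), $dG_\Lambda\le t\pi$. Thus $d(o)\le t\pi(o)/G_\Lambda(o,o)\to0$, and the domination above gives $\nu^\pi\in\mathcal I$. Replacing $\pi$ by large multiples and using monotonicity gives $\delta_{\mathbf 1}\in\mathcal I$.

**3. Adding a particle.** We now describe the effect of one extra particle on a network. It sits at a site that is vacant for the others, and moves on when that site is filled or its clock rings. Its path can be chosen in advance, independently of the other particles.

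Let $(\eta_s)$ be a network and $\gamma=(\gamma_0,\gamma_1,\dots)$ a sequence of sites. Define
$$i(0)=\min\{m\ge0:\eta_0(\gamma_m)=0\},\qquad i(s)=\min\{m\ge i(s-)+\varepsilon_s:\eta_s(\gamma_m)=0\},\tag{6}$$
where $\varepsilon_s=1$ if a clock rings at $\gamma_{i(s-)}$ at time $s$, and $\varepsilon_s=0$ otherwise. At time $s$ the *added particle* is at $\gamma_{i(s)}$, and has made steps from the sites $\gamma_m$, $m<i(s)$. We say that it *crosses* $(\gamma_0,\dots,\gamma_n)$ by time $t$ if $i(t)>n$. This event does not involve the rest of $\gamma$.

The recursion (6) is monotone in $i(s-)$ and in $\eta_s$. Induction over the jump times therefore gives:

(M) *The index $i(t)$ does not decrease if $(\eta_s)$ is replaced by a larger process with the same clocks. Nor does it decrease if the particle is started at a later index $j$, that is, if the first minimum in* (6) *is taken over $m\ge j$.*

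Let $\Phi_t(\eta)$ be the value of $n_t(o)$ when $\eta_0=\eta$. Taking for $\gamma$ a $p$-chain from $z$, independent of the network, let
$$g_t(\eta,z)=\mathbf E\,\mathrm{Card}\{m<i(t):\gamma_m=o\}.$$
By (M), $g_t(\eta,z)$ is nondecreasing in $t$, in $\eta$ and in the source.

LEMMA 3.1. *The network together with the added particle is a version of the network obtained by putting an active particle at $z$ in $\eta_0$. Its steps are those of $(\eta_s)$ and those of the added particle. In particular, if $z\in\Lambda$ is vacant in $\eta$,*
$$\Phi_t(\eta+\mathbf I_{\{z\}})=\Phi_t(\eta)+g_t(\eta,z).\tag{7}$$

PROOF. Only two kinds of events involve the added particle: the clock of its site rings, or an active particle of $\eta$ settles at its site. In the larger network each produces a step from that site, followed by a $p$-chain run until it meets a site vacant in $\eta_s$. This is what (6) prescribes. By the strong Markov property, the increments of $\gamma$ not yet used are those of a fresh $p$-chain. $\square$

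LEMMA 3.2. (a) *Let superscripts indicate the source, and let $(\eta_s)$ be the network with source $a_1+a_2$ started from $\eta$. Then*
$$\Phi^{a_1+a_2}_t(\eta)-\Phi_t^{a_2}(\eta)=\int_0^t\sum_za_1(z)\,\mathbf E\,g^{a_2}_{t-s}(\eta_s,z)\,ds.$$

(b) *Suppose there is no source. Let $\Phi$ refer to $C=\Lambda$, and let $\Psi$ be the same function for $C=\Lambda\setminus Q$, where $Q\subset\Lambda$. Then*
$$\Phi_t(\eta)\le\Psi_t(\eta)+t\sum_{x\in Q}\frac{G(x,o)}{\Gamma(x)}.$$

PROOF. For (a), differentiate $s\mapsto\mathbf E[N_s(o)+\Phi^{a_2}_{t-s}(\eta_s)]$. By the backward equation for $\Phi^{a_2}$, only the moves due to $a_1$ contribute, and Lemma 3.1 evaluates their contribution.

For (b), let $(\eta_s)$ have all its clocks and differentiate $\mathbf E[N_s(o)+\Psi_{t-s}(\eta_s)]$. The derivative is $\sum_{x\in Q}\mathbf E[\eta_s(x)\Delta_x]$, where
$$\Delta_x=\mathbf I_{\{x=o\}}+\sum_yp(x,y)g(\sigma,y)-g(\sigma,x).$$
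Here $\sigma$ is $\eta_s$ with $x$ emptied, and $g=g_{t-s}$ refers to the network without clocks in $Q$.

The first two terms are the mean of $\mathrm{Card}\{m<i(t-s):\gamma_m=o\}$ for a particle that follows a chain from $x$ and is started at index 1. Let $\rho$ be the first return time of this chain to $x$. The indices $m<\rho$ contribute at most the mean number of visits to $o$ in one excursion from $x$, which is $G(x,o)/\Gamma(x)$. By (M), the contribution of the indices $m\ge\rho$ can only increase if the particle is started at index $\rho$. By the strong Markov property it is then at most $g(\sigma,x)$. Hence $\Delta_x\le G(x,o)/\Gamma(x)$. $\square$

**4. Extinction and the Feller property.** This section proves part (a) of Theorem 1.1. The idea is to compare the full configuration with a stationary network whose flux is a small multiple of $\psi$. Each particle in excess of that network contributes at most $G(x,o)$ steps from $o$. This estimate is too crude at sites where $\Gamma$ is much larger than $\psi$, so we first remove the clocks there. We work on a subset of $\mathbf S$, as this will be needed in Section 6.

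PROPOSITION 4.1. *Let $o\in B\subset\mathbf S$. Suppose that $\psi:B\to(0,\infty)$ satisfies $\psi\ge\psi p_B$ and*
$$\Sigma:=\sum_{x\in B}\frac{G(x,o)}{\Gamma(x)+\psi(x)}<\infty.$$
*Let $U_t$ be the supremum of $n_t(o)$ over all networks without source on finite subsets of $B$ and all initial configurations. Then $U_t<\infty$, and $U_t/t\to0$ as $t\to\infty$.*

PROOF. Fix $\varepsilon\in(0,1)$ and a finite $\Lambda\subset B$ containing $o$. Let $Q=\{x\in B:\psi(x)<\varepsilon\Gamma(x)\}$, and consider networks with clocks on $\Lambda\setminus Q$ only.

Introducing the source $\varepsilon(\psi-\psi p_\Lambda)\ge0$ increases $n_t$. With this source, compare the network started full with the stationary one of Lemma 2.2. By Lemma 2.1(a),
$$\Psi_t(\mathbf 1)\le t\varepsilon\psi(o)+\sum_{x\in B\setminus Q}\frac{G(x,o)}{1+\varepsilon\psi(x)}.$$
Outside $Q$ we have $\Gamma+\psi\le2\varepsilon^{-2}(1+\varepsilon\psi)$, and on $Q$ we have $\Gamma+\psi\le2\Gamma$. Restoring the clocks by Lemma 3.2(b), we obtain
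$$U_t\le\frac{2\Sigma}{\varepsilon^2}+t\Bigg[\varepsilon\psi(o)+2\sum_{x\in Q}\frac{G(x,o)}{\Gamma(x)+\psi(x)}\Bigg].$$
As $\varepsilon\downarrow0$ the set $Q$ decreases to the empty set, so the bracket tends to 0. $\square$

PROOF OF THEOREM 1.1(a). A solution of (1) is positive and satisfies (2) for every $o$. Proposition 4.1 with $B=\mathbf S$ shows that $n^{\mathbf 1}_t(o)$ is finite and that $n^{\mathbf 1}_t(o)/t\to0$.

Start from $\mathbf 1$. Since $r(o,\eta)\ge\eta(o)$ and $\mathbf E\eta_t(o)$ is nonincreasing, (4) gives $t\,\mathbf E\eta_t(o)\le n_t^{\mathbf 1}(o)$. Hence the process dies out from $\mathbf 1$, and by monotonicity from every initial law.

To prove the Feller property, let $F$ be finite and put $\eta^-=\eta\mathbf I_F$ and $\eta^+=\eta^-+\mathbf I_{\mathbf S\setminus F}$. In a finite $\Lambda\supset F$, add the particles of $\Lambda\setminus F$ one at a time. By (7) and the monotonicity of $g$,
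$$\Phi_t(\eta^+)-\Phi_t(\eta^-)\le\Phi_t(\mathbf 1)-\Phi_t(\mathbf I_F).$$
Let $\Lambda\uparrow\mathbf S$ and apply Lemma 2.1(b). The processes started from $\eta^+$ and $\eta^-$ differ at $o$ at time $t$ with probability at most
$$2\big[n^{\mathbf 1}_{t+1}(o)-n_{t+1}^{\mathbf I_F}(o)\big].$$
This bound does not depend on $\eta$. It tends to 0 as $F\uparrow\mathbf S$, by (4) and the finiteness of $n^{\mathbf 1}_{t+1}(o)$. Every configuration that agrees with $\eta$ on $F$ lies between $\eta^-$ and $\eta^+$. Therefore $S(t)f$ is continuous for every cylinder function $f$, and hence for every continuous $f$. $\square$

**5. Stability of the full configuration.** Here we prove part (b) of Theorem 1.1. We need to know when the source of a stationary network can be removed with little effect at $o$. The argument rests on the following observations:

(1) The effect of the source is controlled by the chance that an added particle travels from the source to $o$ within time $t$.

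(2) If it does, then so would a particle placed at any vacant site along the same path.

(3) Filling a suitable proportion of the vacant sites at most doubles the flux.

Consequently, paths that contain many vacant sites are rarely crossed within time $t$.

5.1. *Notation and definitions.* Let $\Lambda\ni o$, $\psi$ and $a$ be as in Lemma 2.2, with $C=\Lambda$. Let $(\xi_s)$ be the stationary network. Independently of it, let $Y_0=o,Y_1,\dots,Y_\zeta$ be the chain with transition matrix $p^*$, which is killed after a visit to $x$ with probability $a(x)/\psi(x)$. Its lifetime is a.s. finite, because its Green function $\psi(x)G_\Lambda(x,o)/\psi(o)$ is finite. Write $k=k_\psi$ and
$$A_n=\sum_{j=0}^nk(Y_j),\qquad Z=\sum_{n=0}^\zeta\frac{1-\xi_0(Y_n)}{1+2\psi(Y_n)}.$$

5.2. *Some auxiliary results.*

LEMMA 5.1. *For $R\ge1$, $\mathbf P(Z\le R,\ A_\zeta\ge R^2)\le12/R$.*

PROOF. Let $\ell(x)$ be the number of visits of $Y$ to $x$, and let $m(x)=\lceil\Gamma(x)\rceil\le2\Gamma(x)$. Let $V_n$ be the part of $A_n$ contributed by the first $m(x)$ visits to each site $x$. Thus $V_\zeta=\sum_x(\ell(x)\wedge m(x))k(x)$.

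Given $Y$, the variable $Z$ is at least
$$\sum_x[1-\xi_0(x)]\Big(1\wedge\frac{\ell(x)}{1+2\psi(x)}\Big),$$
which is a sum of independent variables with values in $[0,1]$. Its variance is at most its mean. Its mean is at least $V_\zeta/2$, because
$$\frac{\ell\wedge m}{\Gamma+\psi}\le2\Big(1\wedge\frac{\ell}{1+2\psi}\Big).$$
Chebyshev's inequality gives $\mathbf P(Z\le R,\ V_\zeta>4R)\le2/R$.

Now let $\rho$ be the first $n$ with $V_n>4R$, or $\zeta$ if there is none. Since $k\le1$, we have $V_\rho\le5R$. Let $s_j(x)$ be the probability that a $j$th visit to $x$ occurs at a time at most $\rho$. A loop has the same probability under $p^*$ as under $p$, so $Y$ returns to $x$ with probability at most $1-1/\Gamma(x)$. The strong Markov property at the $j$th visit gives
$$s_{j+m(x)}(x)\le(1-1/\Gamma(x))^{m(x)}s_j(x)\le s_j(x)/2.$$
Hence $\sum_js_j(x)\le2\sum_{j\le m(x)}s_j(x)$, and $\mathbf EA_\rho\le2\mathbf EV_\rho\le10R$. On $\{V_\zeta\le4R\}$ we have $\rho=\zeta$. Therefore $\mathbf P(V_\zeta\le4R,\ A_\zeta\ge R^2)\le10/R$. $\square$

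PROPOSITION 5.2. *Write $a=a_1+a_2$ with $a_1,a_2\ge0$. Let $n'_t$ refer to the network with source $a_2$ and initial law $\nu^\psi$. Then, for $R\ge1$,*
$$0\le t\psi(o)-n_t'(o)\le t\psi(o)\Bigg[\frac{t+12}R+\mathbf E\sum_{n=0}^\zeta\frac{a_1(Y_n)}{\psi(Y_n)}\mathbf I_{\{A_n<R^2\}}\Bigg].$$

PROOF. The lower bound follows from the ordering. In what follows, $\Phi$ and $g$ refer to the source $a$. Let $H_n$ be the event that a particle added to $\xi$ crosses $(Y_n,\dots,Y_0)$ by time $t$. By (M), $H_\zeta\subset H_n$ for $n\le\zeta$.

For sites $y_0=o,y_1,\dots,y_n$ of $\Lambda$,
$$\psi(y_n)\prod_{j=1}^np(y_j,y_{j-1})=\psi(o)\,\mathbf P(Y_0=y_0,\dots,Y_n=y_n).$$
Writing $g_t$ as a sum over the paths that end at $o$, we get for any $h\ge0$
$$\sum_{z\in\Lambda}\psi(z)\,\mathbf E[h(z,\xi_0)g_t(\xi_0,z)]=\psi(o)\,\mathbf E\sum_{n=0}^\zeta h(Y_n,\xi_0)\mathbf I_{H_n}.\tag{8}$$

Fill each vacant site $z$ of $\xi_0$ independently with probability $\psi(z)/(1+2\psi(z))$. The resulting configuration $\tilde\xi$ has law $\nu^{2\psi}$. Doubling the source and using Lemma 2.2 shows that $\mathbf E\Phi_t(\tilde\xi)\le2t\psi(o)$. On the other hand, $\mathbf E\Phi_t(\xi_0)=t\psi(o)$. Adding the new particles one at a time, by (7) and the monotonicity of $g$, we find
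$$t\psi(o)\ge\sum_z\frac{\psi(z)}{1+2\psi(z)}\,\mathbf E\big[(1-\xi_0(z))g_t(\xi_0,z)\big]\ge\psi(o)\,\mathbf E[Z\,\mathbf I_{H_\zeta}].$$
The last inequality follows from (8) and $H_\zeta\subset H_n$. Thus $\mathbf P(H_\zeta,\ Z>R)\le t/R$, and Lemma 5.1 gives
$$\mathbf P(H_\zeta,\ A_\zeta\ge R^2)\le(t+12)/R.\tag{9}$$

By Lemma 3.2(a), the monotonicity of $g$, stationarity and (8),
$$t\psi(o)-n'_t(o)\le t\sum_za_1(z)\,\mathbf Eg_t(\xi_0,z)=t\psi(o)\,\mathbf E\sum_{n=0}^\zeta\frac{a_1(Y_n)}{\psi(Y_n)}\mathbf I_{H_n}.$$
In the terms with $A_n<R^2$, drop the indicator of $H_n$. In the others, bound $a_1$ by $a$. Since $a(Y_n)/\psi(Y_n)$ is the conditional probability that $\zeta=n$, the expected sum of these terms is at most the probability in (9). $\square$

5.3. *Proof of Theorem* 1.1(b). Assume that (1) has no solution.

*Step 1: a profile.* For finite $\Lambda$, the map $v\mapsto(\Gamma+v)^{-1}G_\Lambda$ sends the compact convex set $\{0\le v\le\mathbf 1G_\Lambda\}$ into itself. By Brouwer's theorem there is $v=v_\Lambda>0$ with
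$$v=vp_\Lambda+\frac1{\Gamma+v}\qquad\text{on }\Lambda.$$
We claim that $v_\Lambda(o)\to\infty$ along any sequence $\Lambda\uparrow\mathbf S$. Otherwise $v_\Lambda(o)$ is bounded along a subsequence. By irreducibility and $v(o)\ge v(x)p_\Lambda^n(x,o)$, so is $v_\Lambda(x)$ for each $x$. A pointwise limit along a further subsequence would then solve (1), by Fatou's lemma.

*Step 2: the full configuration is absorbing.* Fix $t>0$ and $K,M,R\ge1$. Put $T=t+1$ and $\theta=K/v(o)$. Take $\Lambda$ so large that $v(o)>M$ and $\theta M\le e^{-T}$. Let
$$D=\{y\in\Lambda:v(y)\le M\},\qquad\Lambda_0=\Lambda\setminus D,\qquad\psi=\theta v\ \text{ on }\Lambda_0.$$
Then $\psi(o)=K$ and $\psi-\psi p_{\Lambda_0}=a_1+a_2$, where
$$a_1=\frac\theta{\Gamma+v},\qquad a_2=\sum_{y\in D}\theta v(y)p(y,\cdot).$$
Realize $a_2$ by giving each $y\in D$ a Poisson process of rate $\theta v(y)$. At each of its points, an active particle is put at a site chosen according to $p(y,\cdot)$.

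Consider three ordered networks $\xi\ge\xi'\ge\xi''$ on $\Lambda_0$, with a common initial configuration of law $\nu^\psi$. The first has source $a_1+a_2$ and is stationary. The second has source $a_2$. The third keeps only the first point of each of the Poisson processes attached to $D$.

On $\Lambda_0$ we have
$$\frac{a_1}\psi=\frac1{v(\Gamma+v)}\le\frac{1+\theta v}v\,k_\psi\le\Big(\theta+\frac1M\Big)k_\psi.$$
Also $\sum_nk_\psi(Y_n)\mathbf I_{\{A_n<R^2\}}\le R^2$. Proposition 5.2 therefore gives
$$n_T(o)-n_T'(o)\le KT\Big[\frac{T+12}R+\Big(\theta+\frac1M\Big)R^2\Big].$$
The mean number of points of $y$ deleted by time $T$ is at most $(\theta v(y)T)^2/2$. By Lemma 2.1(a),
$$n'_T(o)-n''_T(o)\le\tfrac12\theta MT^2(a_2G_{\Lambda_0})(o)\le\tfrac12\theta MT^2K.$$
Lemma 2.1(b) now yields
$$\mathbf E\xi''_t(o)\ge\frac K{1+K}-2KT\Big[\frac{T+12}R+\Big(\theta+\frac1M\Big)R^2+\frac{\theta MT}2\Big].\tag{10}$$

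We next show that the network $\eta^\Lambda$ started from $\mathbf 1$ dominates a copy of $\xi''$ up to time $T$. Let $y\in D$ and $b=\theta v(y)\le e^{-T}$. If the first ring at $y$ occurs at a time $s\le T$, mark it with probability $be^{(1-b)s}\le1$. The marked ring has density $be^{-bs}$ on $[0,T]$, as does the first point of a Poisson process of rate $b$.

Use the marked rings and their attached chains as the source of $\xi''$. On $\Lambda_0$, use the clocks and chains of $\eta^\Lambda$, which are independent of that source. A site can be vacated only by its own clock, so $y$ is occupied in $\eta^\Lambda$ at its first ring. Hence each source particle of $\xi''$ is accompanied by a particle of $\eta^\Lambda$ following the same chain. This companion cannot settle first, and the order is preserved.

Thus (10) is a lower bound for $\mathbf E\eta_t(o)$ when $\eta_0=\mathbf 1$. Let $\Lambda\uparrow\mathbf S$, so that $\theta\to0$. Then let $M$, $R$ and $K$ tend to infinity, in this order. We get $\mathbf E\eta_t(o)=1$, and so $\delta_{\mathbf 1}\in\mathcal I$.

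*Step 3: finitely many vacant sites.* Let $\eta_0=\mathbf I_{\mathbf S\setminus F}$ with $F$ finite. By Lemma 3.1, the network started from $\mathbf 1$ has on average at most $\mathrm{Card}(F)$ more particles than $\eta_s^\Lambda$. By Step 2 and Fatou's lemma, $\eta_s$ a.s. has finitely many vacant sites.

Let $\lambda(x,\eta)=[1-\eta(x)]\sum_{y\neq x}\eta(y)q(y,x,\eta)$ be the rate at which $x$ is filled. Lemma 3.6 of [1] implies that $\int_0^1\lambda(x,\eta_s)\,ds<\infty$ a.s., for every $x$ and every initial configuration. So, for almost every $s\in(0,1)$, all the $\lambda(x,\eta_s)$ are a.s. finite.

Suppose that the set $H$ of vacant sites of a configuration $\eta$ is finite and contains $o$. Then
$$\sum_{x\in H}\lambda(x,\eta)\ge\sum_{y\notin H}\mathbb P^y(X\text{ hits }o\text{ before returning to }y)\ge\frac1{\Gamma(o)}\sum_{y\notin H}\frac{G(y,o)}{\Gamma(y)}.$$
The last series diverges, since otherwise $\psi=0$ would satisfy (2). Hence $\eta_s=\mathbf 1$ a.s. for almost every $s\in(0,1)$. By Step 2 and the Markov property, this holds for every $s>0$.

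Finally, $\mathbf I_{\mathbf S\setminus F}\to\mathbf 0$ as $F\uparrow\mathbf S$, while $S(t)f(\mathbf I_{\mathbf S\setminus F})=f(\mathbf 1)$ and $S(t)f(\mathbf 0)=f(\mathbf 0)$. So the process is not Feller. $\square$

**6. Product measures and fluxes.** In this section $\pi$ is positive and dual harmonic, $k=k_\pi$, and $Y$ and $A$ are as in Section 1. Proposition 5.2 will give invariance when $A=\infty$ a.s. For the converse, we show that the paths with $A<\infty$ end up in a set to which Proposition 4.1 applies. Such paths cannot carry any flux in the long run.

6.1. *Preliminary results.*

LEMMA 6.1. *Let $B=\{x:\mathbb P^x(A\le1/10)\ge3/4\}$. Almost surely on $\{A<\infty\}$, $Y_n\in B$ for all large $n$. Moreover, $\pi>1$ on $B$ and*
$$\sum_{x\in B}\frac{G(x,o)}{\Gamma(x)+\pi(x)}\le2\pi(o).$$

PROOF. Let $A^{(m)}=\sum_{j\ge m}k(Y_j)$. For $n\ge m$,
$$\mathbb P^{Y_n}(A\le1/10)\ge\mathbb P(A^{(m)}\le1/10\mid Y_0,\dots,Y_n).$$
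By Lévy's zero-one law, the right-hand side tends to 1 on $\{A^{(m)}\le1/10\}$. Since $m$ is arbitrary, the first assertion follows.

Let $\ell(x)$ be the total number of visits of $Y$ to $x$. Under $\mathbb P^x$ it is geometric with mean $\Gamma(x)$, so it is at least $\Gamma(x)/2$ with probability at least $1/2$. Hence
$$\mathbb P^x\big(\ell(x)\ge\Gamma(x)/2,\ A\le1/10\big)\ge1/4\qquad\text{for }x\in B.\tag{11}$$
In particular $\Gamma k\le1/5$ on $B$. As $\pi(x)\le1$ would imply $\Gamma(x)k(x)\ge1/4$, we have $\pi>1$ on $B$.

Let $T_x\ge0$ be the time of the first visit to $x$. Call $x$ *late* if $T_x<\infty$ and $A^{(T_x)}\le1/10$. All visits to late sites occur at or after the earliest such $T_x$. Therefore $\sum_{x\text{ late}}\ell(x)k(x)\le1/10$. Taking expectations, and using (11) and the strong Markov property, we get
$$\frac18\sum_{x\in B}\mathbb P^o(T_x<\infty)\Gamma(x)k(x)\le\frac1{10}.$$
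To conclude, note that $\mathbb P^o(T_x<\infty)\Gamma(x)=\pi(x)G(x,o)/\pi(o)$, and that $2\pi k\ge1/(\Gamma+\pi)$ on $B$. $\square$

PROPOSITION 6.2. *If $n_t^\mu\le t\pi$ for all $t$, then $\limsup_{t\to\infty}n^\mu_t(o)/t\le\hat\pi(o)$.*

PROOF. Let $F\ni o$ be finite and put $B'=B\cup F$. By Lemma 6.1, Proposition 4.1 applies to $B'$ with $\psi=\pi$. Apply Lemma 2.1(a) to $\eta^{\Lambda\cap B'}$ and $\eta^\Lambda$, and let $\Lambda\uparrow\mathbf S$. This gives
$$n_t^\mu(o)\le U_t+t\sum_{y\notin B'}\sum_{z\in B'}\pi(y)p(y,z)G_{B'}(z,o)=U_t+t\pi(o)\,\mathbb P^o(Y\text{ leaves }B').$$
The equality is obtained by reversing paths. Divide by $t$ and let $t\to\infty$. As $F\uparrow\mathbf S$, the last probability decreases to the probability that $Y$ visits infinitely many sites outside $B$. By Lemma 6.1, this is at most $\mathbb P^o(A=\infty)$. $\square$

6.2. *Proof of Theorem* 1.2. Suppose first that $\pi$ is admissible. Apply Proposition 5.2 on a finite set $\Lambda$, with $\psi=\pi$, $a_1=a$ and $a_2=0$. The chain of Section 5.1 is then $Y$ killed on leaving $\Lambda$. The expectation in the proposition equals $\mathbf P(A_\zeta<R^2)$, which tends to 0 as $\Lambda\uparrow\mathbf S$. Since $R$ is arbitrary,
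$$n_t^{\nu^\pi}=t\pi.\tag{12}$$
By Lemma 2.1(b), the probability that $\eta_t^\Lambda$ differs at $o$ from the stationary network tends to 0. This holds for every $o$, so $\nu^\pi S(t)=\nu^\pi$.

Now let $\pi$ be arbitrary. The event $\{A=\infty\}$ is shift invariant, so $\hat\pi$ is dual harmonic. By irreducibility it is either zero or positive. In the second case, its reversed chain is $Y$ conditioned on $\{A=\infty\}$, and $k_{\hat\pi}\ge k_\pi$. Thus $\hat\pi$ is always admissible, $\nu^{\hat\pi}$ is invariant, and (12) holds for $\hat\pi$.

Couple the processes with initial laws $\nu^{\hat\pi}$ and $\nu^\pi$ so that they are ordered. Let $d(t)$ be the probability that they differ at $o$ at time $t$. By Section 2.2, $d$ is nonincreasing. For integers $j\ge1$, Lemma 2.1(b) gives
$$j\,d(j)\le\sum_{s=0}^{j-1}d(s)\le2\big[n_j^{\nu^\pi}(o)-j\hat\pi(o)\big].$$
By (5) and Proposition 6.2, the right-hand side divided by $j$ tends to 0. Hence $d(t)\to0$ for every $o$, and $\nu^\pi S(t)\to\nu^{\hat\pi}$. In particular, $\nu^\pi\in\mathcal I$ forces $\pi=\hat\pi$, which means that $\pi$ is admissible. $\square$

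6.3. *Proof of Theorem* 1.3. If $\pi$ is admissible, then $\nu^\pi$ is invariant, and its flux is $\pi$ by (4) and (12).

Conversely, let $\mu\in\mathcal I$ have finite flux $\pi$. By (4), $n_t^\mu=t\pi$. The limit of (3) then gives $\pi=\pi p$, so $\pi$ is zero or positive. If it is positive, Proposition 6.2 gives $\pi\le\hat\pi$. Thus $\pi$ is admissible. $\square$

**7. Examples.** We first apply the criteria to trees, where they give a sharp threshold. We then recover, and extend, the earlier results quoted in Section 1.

7.1. *Trees.* Let $p$ be the simple random walk on a tree with root $o$, in which each vertex at distance $n$ from $o$ has degree $d_n\ge3$. Let $\pi$ be the degree function, so that $Y$ is again the simple random walk. The walk moves away from the root with probability at least $2/3$ at each step. Started at $o$, it visits every level, and the mean number of visits to a level is at most 3. Likewise $\Gamma\le3$.

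If $\sum d_n^{-2}=\infty$, then $\pi$ is admissible. Hence $\nu^\pi\in\mathcal I$, and we are in case (b) of Theorem 1.1. If $\sum d_n^{-2}<\infty$, then
$$\sum_x\frac{G(x,o)}{\Gamma(x)+\pi(x)}\le\pi(o)\sum_x\frac{G(o,x)}{\pi(x)^2}<\infty,$$
so (2) holds. Therefore *the process is Feller and dies out if and only if $\sum d_n^{-2}<\infty$.* In comparison, the rate $r(o,\mathbf 1)=\sum_xG(x,o)/\Gamma(x)$ is finite if and only if $\sum d_n^{-1}<\infty$.

END OF THE PROOF OF COROLLARY 1.4. Take $d_n=n+3$. The process dies out, so $\nu^\pi\notin\mathcal I$. Since $\sum(1+d_n)^{-1}=\infty$, under $\nu^\pi$ the walk a.s. meets a vacant site. Hence $\delta(x,\eta)=0$ for $\nu^\pi$-almost every $\eta$.

Reversing paths gives $\pi(x)q(x,y,\eta)=\pi(y)q(y,x,\eta)$, and $q(x,y,\eta)$ does not depend on $\eta(x)$ or $\eta(y)$. So the map $\eta\mapsto\eta^{xy}$ exchanges the measures
$$\eta(x)[1-\eta(y)]q(x,y,\eta)\,d\nu^\pi\qquad\text{and}\qquad\eta(y)[1-\eta(x)]q(y,x,\eta)\,d\nu^\pi.$$
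The positive and negative terms of $Lf_F$ therefore have the same total integral. The negative terms add up to at most $\mathrm{Card}(F)$ in absolute value. Thus $Lf_F\in\mathbf L^1(\nu^\pi)$ and $\int Lf_F\,d\nu^\pi=0$. $\square$

7.2. *Bounded dual harmonic functions.* Admissibility is unchanged when $\pi$ is multiplied by a positive constant. If $\pi\le1$, the set $B$ of Lemma 6.1 is empty, so $A=\infty$ a.s. Hence every bounded $\pi$ is admissible, which is the invariance result of [2].

7.3. *Birth and death chains.* Let $p$ be a transient birth and death chain on $\{0,1,\dots\}$ with reversible measure $\pi$. Then $G(x,0)/\Gamma(x)=\pi(0)/\pi(x)$. This is summable, since transience is equivalent to $\sum_x[\pi(x)p(x,x+1)]^{-1}<\infty$. So $\psi=0$ satisfies (2). Liggett's theorem that $\mathbf 1$ is not absorbing follows, and in addition the process is Feller and dies out.

7.4. *Random walks on $\mathbb Z^d$.* By the Choquet–Deny theorem [5], a positive dual harmonic function has the form $\pi(x)=\int e^{w\cdot x}\,m(dw)$. Here $m$ is a finite measure on $\{w:\sum_zp(z,0)e^{w\cdot z}=1\}$. Started at 0, the chain $Y$ is the mixture, with weights $m/\pi(0)$, of the random walks $\mathbb P_w$ with step law $p(z,0)e^{w\cdot z}$. Its law up to time $n$ has density $\pi(Y_n)/\pi(0)$ with respect to $\mathbb P_0$.

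Under $\mathbb P_0$, $\pi(Y_n)$ is a positive martingale, hence a.s. bounded. As $\Gamma$ is constant, $A=\infty$.

For a step $z$ and a rational $c>0$, let $J_n$ be the event that the frequency of $z$ among the first $n$ steps exceeds $p(z,0)+c$. Hoeffding's inequality gives $\mathbb P_0(J_n)\le e^{-2c^2n}$. Therefore
$$\mathbb P\big(J_n,\ \pi(Y_n)\le e^{c^2n}\big)\le e^{-c^2n}/\pi(0).$$
For each $w\ne0$ there are $z$ and $c$ such that, $\mathbb P_w$-a.s., $J_n$ occurs for all large $n$. By the Borel–Cantelli lemma, $\pi(Y_n)$ grows exponentially a.s. on $\{w\ne0\}$, and there $A<\infty$.

The same argument applies from any starting point, so $\hat\pi\equiv m(\{0\})$. By Theorem 1.2, $\nu^\pi S(t)$ converges to the Bernoulli measure of density $m(\{0\})/(1+m(\{0\}))$. This contains Liggett's characterization of the invariant $\nu^\pi$, with no regularity assumption.
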